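\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lk}{\mathrm{lk}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Ring structures on the intersection cohomology of toric quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1987 that the toric $g$-vector of every convex polytope is the Hilbert function of a commutative algebra generated in degree one. We construct such an algebra for every polytope obtained by iterated convex hulls in general position from polytopes of dimension at most five and polytopes with small triangulations. The corresponding toric varieties need not have small toric resolutions, and the product appears on an associated graded space of their intersection cohomology. For polytopes whose faces of dimension less than $2k$ are simplices, with no assumption of general position, we prove the Kruskal--Katona inequality between degrees $k$ and $k+1$ which the conjecture predicts. The general conjecture remains open.
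\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let a complex torus $T$ act diagonally on $\C^n$. The quotient $X=\C^n/\!\!/T$ is the affine toric variety of the cone over a convex polytope $P$, and its intersection Betti numbers are the coefficients of the toric $g$-polynomial of $P$:
\[ g(P,t)=\sum_i g_it^i=\sum_i\dim IH^{2i}(X)\cdot t^i. \]
For an arbitrary polytope, rational or not, there is a graded vector space $G(P)$ with Hilbert series $g(P,t)$, which takes the place of $IH^*(X)$ \cite{BBFK,BL,Karu}.

Intersection cohomology does not come with a product. Nevertheless, $G(P)$ is a ring generated in degree one in two situations. The first is when $P$ is simplicial, and this is the basis of Stanley's proof of the necessity of McMullen's conditions \cite{St80}. The second is when $X$ has a small toric resolution. Szenes and Trapeznikova \cite{SzT} found such resolutions when the weights of $T$ are the roots of $SL(k)$, and identified the resulting ring using the work of Hausel and Sturmfels \cite{HSt}. In both situations, $(g_0,g_1,\dots)$ is an \textit{M-sequence}, i.e.\ the Hilbert function of a commutative graded algebra generated in degree one.

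\begin{conjecture}[Stanley \cite{St87}, cf.\ \cite{BN,Braden}]
The toric $g$-vector of every convex polytope is an M-sequence.
\end{conjecture}

Several consequences of the conjecture are known for all polytopes. Karu \cite{Karu} proved that $g_k\ge0$. Bayer's upper bound theorem gives $g_k\le\binom{g_1+k-1}{k}$, and Kalai showed that $g_k=0$ implies $g_{k+1}=0$ (see \cite[\S1]{Braden} for both). These results do not produce an algebra.

In this paper, we replace $\C^n$ by a product of singular toric varieties. We will say that the polytopes $P_1,\dots,P_m$ are \textit{in general position} if, for every choice of faces $F_i\le P_i$, empty faces included, we have
\begin{equation}\label{genpos}
\dim\mathrm{conv}(F_1\cup\dots\cup F_m)=\min\Big(d,\ \sum_i(\dim F_i+1)-1\Big),
\end{equation}
where $d$ is the dimension of $\mathrm{conv}(P_1\cup\dots\cup P_m)$. Generic affine embeddings of any given polytopes in a common space have this property. The convex hulls of points in general position are simplicial polytopes.

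\begin{theorem}\label{main}
Let $\mathcal P$ be the smallest class of polytopes which
\begin{enumerate}[(i)]
\item contains every polytope with $\deg g(P,t)\le2$, in particular every polytope of dimension at most $5$;
\item contains every polytope with a small triangulation (cf.\ \S\ref{S3.1}), in particular the Gale dual root polytopes of \cite{SzT};
\item is closed under taking convex hulls in general position.
\end{enumerate}
For $P\in\mathcal P$, the space $G(P)$ has a filtration whose associated graded space is a commutative algebra generated in degree one. In particular, the Conjecture holds for $P$.
\end{theorem}

By the theorem of Billera and Lee \cite{BiL}, it follows that the toric $h$-vector of such a polytope is the $h$-vector of a simplicial polytope. When $P$ is the convex hull of simplicial polytopes in general position, the filtration and the product are determined by these pieces (cf.\ Corollary \ref{canonical}). Already for the octahedron, no commutative product on equivariant intersection cohomology is compatible with restriction to the faces (cf.\ Example \ref{octa}), and this is why we pass to an associated graded space.

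Our second result allows the nonsimplicial faces to overlap in any way. For a $d$-dimensional polytope $P$, set
\[ N_j(P)=\sum_{i\le j}\binom{d+1-i}{j-i}g_i. \]
If the Conjecture holds for $P$, then these are the face numbers of a simplicial complex \cite[\S II.3]{StCCA}, and hence they satisfy the Kruskal--Katona inequalities $N_{k+1}\le N_k^{(k)}$ (cf.\ \S\ref{S2.1}).

\begin{theorem}\label{KK}
Let $k\ge2$, and let $P$ be a polytope of dimension $d\ge2k+2$ whose faces of dimension less than $2k$ are simplices. Then $N_{k+1}(P)\le N_k(P)^{(k)}$. In particular,
\[ g_{k+1}\le\frac{\big(k!\,N_k(P)\big)^{(k+1)/k}}{(k+1)!}. \]
\end{theorem}

If $d$ is fixed and $g_k/(g_0+\dots+g_{k-1})\to\infty$, then the last bound is asymptotic to the one given by Macaulay's inequality, with the same constant.

These theorems fall short of the full Conjecture. The first requires general position, and the second proves a weaker inequality in a single degree. Remark \ref{limit} explains where the argument for Theorem \ref{main} stops.

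The paper is organized as follows. In \S\ref{sec:prelim} we fix the notation for polytopes and fans, and in \S\ref{sec:IH} we recall the facts about intersection cohomology that we need. Theorem \ref{main} is proved in \S\ref{sec:mult}. The key step is Proposition \ref{key}, which applies the familiar device of passing to a graded module on which noncommuting operators commute. Theorem \ref{KK} is proved in \S\ref{sec:overlap} by repeatedly removing a vertex of small degree. This kind of induction is known from proofs of the Kruskal--Katona theorem and of its extension to polyhedral complexes (cf.\ \cite{Keevash,Wegner}); we add to it an estimate for Koszul homology.

\section{Preliminaries: polytopes and fans}\label{sec:prelim}

\subsection{Numerical invariants}\label{S2.1}
We write $f_j$ for the number of $j$-dimensional faces, and put $c_F=\dim F+1$, so that $c_\emptyset=0$. The $g$-polynomial is determined by $g(\emptyset,t)=1$, by the bound $\deg g(P,t)<c_P/2$ for $P\neq\emptyset$, and by the identity
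\begin{equation}\label{gdef}
g(P,t)=\sum_{\emptyset\le F\le P}t^{c_F}g(F,1/t)\,(1-t)^{c_P-c_F}.
\end{equation}
We have $g_1=f_0-c_P$, and $g=1$ for a simplex. The $g$-polynomial of a join is the product of the $g$-polynomials of the factors (cf.\ \cite[\S2]{BN}).

Given a family of $k$-element sets, we call a $(k+1)$-element set a \textit{clique} if all its $k$-element subsets belong to the family. Denote by $a^{(k)}$ the largest number of cliques of a family with $a$ members. By the Kruskal--Katona theorem, this maximum is attained by the first $a$ sets in the colexicographic order, whose cliques again form an initial segment of this order. If $a=\binom xk$ for a real number $x\ge k$, then $a^{(k)}\le\binom x{k+1}$ by Lov\'asz's form of the theorem (cf.\ \cite{Keevash}). Hence
\begin{equation}\label{lovasz}
a^{(k)}\le(k!\,a)^{(k+1)/k}/(k+1)!.
\end{equation}

\subsection{Fans and general position}\label{S2.2}
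All cones in this paper are polyhedral and pointed. We denote by $[\sigma]$ the fan of all faces of a cone $\sigma$, and by $\partial\sigma$ the fan of its proper faces. Let $A_\sigma$ be the ring of polynomial functions on the span of $\sigma$, with linear functions in degree one, and let $\m_\sigma\subset A_\sigma$ be the ideal which they generate.

For a polytope $P$, we denote by $\sigma_P$ the cone over $P\times\{1\}$. Joins of polytopes correspond to products of cones. If $P$ is the convex hull of $P_1,\dots,P_m$, then addition of vectors gives a surjection
\begin{equation}\label{p}
p:\tau=\sigma_{P_1}\times\dots\times\sigma_{P_m}\to\sigma_P.
\end{equation}

\begin{lemma}\label{subfan}
If $P_1,\dots,P_m$ are in general position, then there is a subfan $\Sigma\subset[\tau]$ such that $p$ induces an isomorphism of posets $\Sigma\to\partial\sigma_P$, and maps each cone of $\Sigma$ isomorphically onto its image.
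\end{lemma}
\begin{proof}
For $\gamma\in\partial\sigma_P$, the set $\rho_\gamma=\tau\cap p^{-1}(\gamma)$ is a face of $\tau$ with image $\gamma$. By \eqref{genpos}, the restriction of $p$ to the span of $\rho_\gamma$ is either injective or onto the span of $\sigma_P$. It is not onto, so $\rho_\gamma\to\gamma$ is an isomorphism. It follows that the faces of $\rho_\gamma$ are the cones $\rho_{\gamma'}$ with $\gamma'\le\gamma$, and we can take $\Sigma=\{\rho_\gamma\}$.
\end{proof}

\section{Intersection cohomology}\label{sec:IH}

\subsection{Sheaves on fans}\label{S3.1}
We follow \cite{BBFK,BL}; see \cite[\S2]{Braden} for a survey. A fan is a topological space whose open sets are the subfans. It carries the sheaf $\cA$ of conewise polynomial functions, with stalks $A_\sigma$. A sheaf $\mathcal F$ of graded $\cA$-modules is \textit{pure} if each stalk $\mathcal F_\sigma$ is a free $A_\sigma$-module of finite rank, and each restriction $\mathcal F_\sigma\to\mathcal F(\partial\sigma)$ is surjective. In this case, all restriction maps between subfans are surjective.

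\begin{theorem}\cite{BBFK,BL,Karu}\label{facts}
\begin{enumerate}[(i)]
\item Up to isomorphism, every fan carries a unique pure sheaf $\cL$ such that $\cL_0=\R$ and
\[ \cL_\sigma/\m_\sigma\cL_\sigma\to\cL(\partial\sigma)/\m_\sigma\cL(\partial\sigma) \]
is an isomorphism for each $\sigma\ne0$. On a simplicial fan, $\cL=\cA$.
\item Every pure sheaf whose stalk at the origin is $\R$, in degree zero, contains $\cL$ as a direct summand.
\item The direct image of $\cL$ under a subdivision of fans is pure.
\item For $\sigma=\sigma_P$, the space $G(P):=\cL_\sigma/\m_\sigma\cL_\sigma$ has Hilbert series $g(P,t)$.
\end{enumerate}
\end{theorem}

By uniqueness, $\cL$ is compatible with restriction to subfans and with conewise linear isomorphisms such as the one in Lemma \ref{subfan}. For rational $P$, the spaces $G(P)$ and $\cL_\sigma$ are the ordinary and the equivariant intersection cohomology of $X$, with degrees halved.

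A triangulation $\mathcal T$ of $P$ gives a simplicial subdivision $\pi$ of $[\sigma_P]$. The stalk of $\pi_*\cA$ at $\sigma_P$ is the face ring $\R[\mathcal T]$, which has a generator $x_v$ of degree one for each vertex $v$. We call $\mathcal T$ \textit{small} if $\pi_*\cA\cong\cL$. This is the case when the corresponding toric morphism is small, as in \cite{SzT}.

\begin{example}\label{octa}
Let $O$ be the regular octahedron and $\sigma=\sigma_O$. In the notation of \cite{SzT}, this is the quotient with the weights $\alpha_{12},\alpha_{23},\alpha_{31}$, each taken twice. Here
\[ \cL(\partial\sigma)=\R[x_1,x_2,y_1,y_2,z_1,z_2]/(x_1x_2,\,y_1y_2,\,z_1z_2) \]
has Hilbert function $1,6,18,38,\dots$. Since $g(O,t)=1+2t$, the Hilbert function of $\cL_\sigma$ is $1,6,18,40,\dots$.

Suppose that $\cL_\sigma$ is a commutative graded $A_\sigma$-algebra and that restriction to $\partial\sigma$ is a homomorphism. Then $\cL_\sigma$ is generated in degree one, and it satisfies the same three quadratic relations, because restriction is bijective in degrees at most two. This gives $40\le38$, a contradiction. In particular, a polytope having $O$ as a face has no small triangulation.
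\end{example}

\subsection{Operators and products}
By an \textit{operator} on a fan, we mean an $\cA$-linear endomorphism of $\cL$ of degree one. An operator on $[\sigma_P]$ acts on $\cL_{\sigma_P}$, on the sections over every subfan, and on $G(P)$, compatibly with the maps between these spaces. We will use two standard facts.

\begin{lemma}\label{lift}
Every operator on $\partial\sigma$ extends to an operator on $[\sigma]$.
\end{lemma}
\begin{proof}
The operator gives an $A_\sigma$-linear endomorphism of $\cL(\partial\sigma)$. This lifts along the surjection $\cL_\sigma\to\cL(\partial\sigma)$, since $\cL_\sigma$ is free.
\end{proof}

\begin{lemma}\label{kunneth}
The sheaf $\cL$ on $[\sigma\times\sigma']$ is isomorphic to the sheaf with stalk $\cL_\rho\otimes_\R\cL_{\rho'}$ at $\rho\times\rho'$.
\end{lemma}
\begin{proof}
The stalks of the latter sheaf are free. Its sections over $\partial(\rho\times\rho')$ form the fiber product of $\cL(\partial\rho)\otimes\cL_{\rho'}$ and $\cL_\rho\otimes\cL(\partial\rho')$ over $\cL(\partial\rho)\otimes\cL(\partial\rho')$. Splitting the two restriction maps over $\R$, we see that $\cL_\rho\otimes\cL_{\rho'}$ surjects onto this space. Thus the sheaf is pure, and it contains $\cL$ as a direct summand. The stalks of the two sheaves have the same Hilbert series, because $g$ is multiplicative for joins.
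\end{proof}

\section{Multiplication}\label{sec:mult}

The extensions of commuting operators given by Lemma \ref{lift} need not commute. In this section, we introduce a weaker property which survives this process.

\subsection{Almost commuting systems}\label{S4.1}
Let $M=\bigoplus_{k\ge0}M_k$ be a graded vector space with $M_0=\R\cdot1$. Let $\varphi_1,\dots,\varphi_n$ be endomorphisms of $M$ of degree one, with real \textit{weights} $w_1,\dots,w_n$. For a sequence $I=(i_1,\dots,i_k)$, we call the element
\[ \varphi_I=\varphi_{i_1}\cdots\varphi_{i_k}(1)\in M_k \]
a \textit{word} of weight $w(I)=w_{i_1}+\dots+w_{i_k}$. Denote by $F^{a}$ the span of the words of weight at least $a$, and by $F^{>a}$ the span of those of weight greater than $a$. We call the system $(\varphi_i,w_i)$ \textit{almost commuting} if
\begin{enumerate}
\item[(C1)] the words span $M$;
\item[(C2)] $[\varphi_i,\varphi_j](\varphi_I)\in F^{>w_i+w_j+w(I)}$ for all $i$, $j$ and $I$.
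\end{enumerate}
Condition (C2) only compares words of the same length. Hence it is preserved if we replace the weights $w_i$ by $\alpha w_i+\beta$ with $\alpha>0$.

\begin{lemma}\label{formal}
Let $(\varphi_i,w_i)$ be an almost commuting system on $M$.
\begin{enumerate}[(i)]
\item The space $\gr M=\bigoplus_aF^a/F^{>a}$ is a graded quotient of $\R[X_1,\dots,X_n]$ by an ideal, and it has the same Hilbert function as $M$.
\item The induced system on the quotient of $M$ by a proper graded subspace invariant under all $\varphi_i$ is almost commuting.
\item If $(\psi_j,w'_j)$ is an almost commuting system on $M'$, then the endomorphisms $\varphi_i\otimes1$ and $1\otimes\psi_j$, with the same weights, form an almost commuting system on $M\otimes M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The filtration has finitely many jumps in each degree, and it is exhaustive by (C1). This gives the equality of the Hilbert functions. Each $\varphi_i$ induces maps $F^a/F^{>a}\to F^{a+w_i}/F^{>a+w_i}$. These commute by (C2), and they generate $\gr M$ from the class of $1$ by the definition of $F^a$. Thus $\gr M$ is a cyclic module over the polynomial ring.

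(ii) The words in the quotient are the images of the words in $M$, so both conditions are inherited.

(iii) The words are the elements $\varphi_I\otimes\psi_J$, of weight $w(I)+w'(J)$, and they span. Endomorphisms coming from different factors commute. For two from the same factor, (C2) follows from (C2) for that factor.
\end{proof}

We will call a polytope $P$ \textit{multiplicative} if there are weighted operators on $[\sigma_P]$ which form an almost commuting system on $G(P)$. By Lemma \ref{formal}(i), Theorem \ref{main} will follow once we show that every polytope in $\mathcal P$ is multiplicative.

\subsection{From ordinary to equivariant intersection cohomology}
The space $G(P)$ does not map onto the sections of $\cL$ over subfans of $[\sigma_P]$, whereas the equivariant space $\cL_{\sigma_P}$ does. We therefore need the following statement.

\begin{proposition}\label{key}
Let $P$ be multiplicative and $\sigma=\sigma_P$. Then there are weighted operators on $[\sigma]$ which form an almost commuting system on $\cL_\sigma$.
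\end{proposition}
\begin{proof}
Let $(\varphi_i,w_i)$ be almost commuting on $G(P)$. We may assume that $0\le w_i\le1$. Put $e=\deg g(P,t)$. We add to the system the operators of multiplication by a basis $z_1,\dots,z_c$ of the linear functions on the span of $\sigma$, and give each of them the weight $e+2$. These commute with all operators. Thus every word of the enlarged system has the form $z^\alpha\varphi_I$, with weight $(e+2)|\alpha|+w(I)$.

The classes of the words $\varphi_J$ of length at most $e$ span $G(P)$. By the graded Nakayama lemma, these words generate $\cL_\sigma$ over $A_\sigma$, which proves (C1). It also follows that the part of $\m_\sigma\cL_\sigma$ of degree $k$ is spanned by words $z^\alpha\varphi_J$ with $|\alpha|\ge\max(1,k-e)$. Since $k\le(e+1)\max(1,k-e)$, each of them has weight greater than $k$. Hence
\begin{equation}\label{heavy}
(\m_\sigma\cL_\sigma)_k\subset F^{>k}\quad\text{for all }k.
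\end{equation}

As the $z_l$ are central, it suffices to verify (C2) for the elements $u=[\varphi_i,\varphi_j](\varphi_I)$. Let $k$ be the degree of $u$, and let $a=w_i+w_j+w(I)$. Then $a\le k$. Condition (C2) on $G(P)$ says that
\[ u\in F^{>a}+(\m_\sigma\cL_\sigma)_k, \]
and the second summand lies in $F^{>a}$ by \eqref{heavy}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We start with the polytopes in (i) and (ii).

\begin{lemma}\label{base}
Let $\sigma=\sigma_P$ and $e=\deg g(P,t)$. Assume that $P$ has a triangulation $\mathcal T$ with $\dim\R[\mathcal T]_j=\dim(\cL_\sigma)_j$ for all $j<e$. Then $P$ is multiplicative. This applies if $P$ has a small triangulation, and also if $e\le2$.
\end{lemma}
\begin{proof}
By Theorem \ref{facts}, there are maps of sheaves $\iota:\cL\to\pi_*\cA$ and $q:\pi_*\cA\to\cL$ with $q\iota=\mathrm{id}$ and $\iota(1)=1$. By assumption, $\iota q$ is the identity on $\R[\mathcal T]_j$ for $j<e$. Consider the operators $\varphi_v=q\,x_v\,\iota$, all of weight zero. Induction on $j$ gives
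\[ \varphi_{v_1}\cdots\varphi_{v_j}(1)=q(x_{v_1}\cdots x_{v_j})\quad\text{for }j\le e. \]
Thus the words of length $j\le e$ span $(\cL_\sigma)_j$, and they do not depend on the order of their letters. As $G(P)$ vanishes in degrees greater than $e$, the $\varphi_v$ commute on $G(P)$ and generate it.

A small triangulation satisfies the assumption in all degrees. If $e\le2$, take a triangulation without new vertices. Then both spaces have dimension $1$ in degree zero, and dimension $f_0=c_P+g_1$ in degree one.
\end{proof}

\begin{proposition}\label{hull}
The convex hull $P$ of multiplicative polytopes $P_1,\dots,P_m$ in general position is multiplicative.
\end{proposition}
\begin{proof}
Let $\tau$ be the product cone \eqref{p}. Apply Proposition \ref{key} to each $P_i$. By Lemmas \ref{kunneth} and \ref{formal}(iii), we obtain weighted operators on $[\tau]$ which form an almost commuting system on $\cL_\tau$.

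Restrict these operators to the subfan $\Sigma$ of Lemma \ref{subfan}, transport them to $\partial\sigma_P$, and extend them to $[\sigma_P]$ by Lemma \ref{lift}. The composition
\begin{equation}\label{surj}
\cL_\tau\to\cL(\Sigma)\cong\cL(\partial\sigma_P)\to\cL(\partial\sigma_P)/\m_{\sigma_P}\cL(\partial\sigma_P)\cong G(P)
\end{equation}
is surjective, and it intertwines the old operators with the new ones. By Lemma \ref{formal}(ii), the new operators form an almost commuting system on $G(P)$.
\end{proof}

Lemma \ref{base} and Proposition \ref{hull} show that every polytope in $\mathcal P$ is multiplicative, and Theorem \ref{main} follows. \qed

\subsection{A canonical product}
Suppose now that each $P_i$ is either simplicial or equipped with a small triangulation. Then $G(P_i)$ is a quotient of a face ring, and hence a ring generated in degree one. Multiplication by each generator is induced by an operator on $[\sigma_{P_i}]$; in the simplicial case this follows from Lemma \ref{lift}.

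Let $K$ be the kernel of the linear map $p$ in \eqref{p}. The ring $A_\tau$ acts on $G(P)$ through \eqref{surj}, and the linear functions pulled back by $p$ act by zero. Thus $G(P)$ is a module over $\mathrm{Sym}(K^*)$. Denote by $\mathfrak n$ the ideal generated by $K^*$.

\begin{corollary}\label{canonical}
If such $P_1,\dots,P_m$ are in general position and $P$ is their convex hull, then the kernel of the natural surjection
\[ \mathrm{Sym}(K^*)\otimes G(P_1)\otimes\dots\otimes G(P_m)\to\bigoplus_j\mathfrak n^jG(P)/\mathfrak n^{j+1}G(P) \]
is an ideal. Hence the target is a commutative algebra generated in degree one, and its product involves no further choices.
\end{corollary}
\begin{proof}
Since $\cL_\tau$ is free, its associated graded module for the $\m_\tau$-adic filtration is $A_\tau\otimes\bigotimes_iG(P_i)$. The map in the statement is induced by \eqref{surj}. Every operator on $[\tau]$ is $A_\tau$-linear, so it preserves the filtrations at both ends of \eqref{surj}. On the graded source, it acts by the $A_\tau$-linear extension of its action on $\bigotimes_iG(P_i)$. The kernel is therefore invariant under multiplication by the generators of each $G(P_i)$, as well as under $\mathrm{Sym}(K^*)$.
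\end{proof}

\begin{example}
Let $P$ be the free sum of the join $O*O$ and a third copy of $O$. This is a convex hull of three octahedra in general position in $\R^{10}$, and $\dim K=1$. Multiplying $h$-polynomials, we find
\[ g(P,t)=1+7t+19t^2+25t^3+16t^4+4t^5. \]
By Example \ref{octa}, $P$ has no small triangulation. Corollary \ref{canonical} realizes $g(P,t)$ as the Hilbert series of a quotient of $(B\otimes B\otimes B)[z]$, where $B=G(O)=\R[a,b]/(a,b)^2$.
\end{example}

\begin{remark}\label{limit}
The proof of Proposition \ref{hull} uses general position only through Lemma \ref{subfan}. What matters is that the linear functions on each piece $P_i$ extend independently to conewise linear functions on $\partial\sigma_P$. These central operators absorb the commutators in \eqref{heavy}. For a general polytope, every conewise linear function on $\partial\sigma_P$ may be linear, and then the argument does not apply.
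\end{remark}

\section{Overlapping faces}\label{sec:overlap}

In this section we prove Theorem \ref{KK}. We construct a family of at most $f_{k-1}^{(k)}$ sets which contains all $k$-dimensional faces, and also contains many nonfaces inside each nonsimplicial face.

\subsection{Removing a vertex}

\begin{lemma}\label{mindeg}
Let $k\ge2$, and consider a family of $a$ subsets of size $k$ of a nonempty finite set. There is a point such that the number $b$ of members containing it satisfies
\[ (a-b)^{(k)}+b^{(k-1)}\le a^{(k)}. \]
\end{lemma}
\begin{proof}
We may assume that $a>0$. Let $x$ be the least integer with $a\le\binom xk$. The ground set has at least $x$ points, so one of them has
\[ b\le\frac{ka}x\le\binom{x-1}{k-1}. \]
Let $\mathcal B$ consist of the first $b$ sets of size $k-1$ in the colexicographic order. They lie in $\{1,\dots,x-1\}$. Counting the pairs formed by a member and a clique containing it, we obtain $k\,b^{(k-1)}\le(x-k)\,b$. Therefore $b+b^{(k-1)}\le xb/k\le a$.

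It follows that the family $\mathcal C$ of the first $a-b$ sets of size $k$ contains all cliques of $\mathcal B$. Now take a new point $\infty$. The family $\mathcal C\cup\{S\cup\{\infty\}\mid S\in\mathcal B\}$ has $a$ members and $(a-b)^{(k)}+b^{(k-1)}$ cliques.
\end{proof}

Let $\Delta$ be a simplicial complex. We denote by $\Delta_W$ the subcomplex induced on a set $W$ of vertices. A sequence of linear forms $\theta_i=\sum_va_{v,i}x_v$, $1\le i\le c$, will be called \textit{general} if any $c$ or fewer of the vectors $a_v\in\R^c$ are linearly independent. We write $H_1(\theta;\R[\Delta])_j$ for the part of degree $j$ of the first Koszul homology, where the Koszul generators have degree one.

\begin{proposition}\label{family}
For every simplicial complex $\Delta$ and every $k\ge1$, there is a family $\cJ_k(\Delta)$ of $(k+1)$-element sets of vertices with the following properties:
\begin{enumerate}[(i)]
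\item $|\cJ_k(\Delta)|\le f_{k-1}(\Delta)^{(k)}$;
\item $\cJ_k(\Delta)$ contains all $k$-dimensional faces of $\Delta$;
\item for every set $W$ of vertices and every general sequence $\theta$ on $\Delta_W$, at least $\dim H_1(\theta;\R[\Delta_W])_{k+1}$ members of $\cJ_k(\Delta)$ lie in $W$ and are not faces of $\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $k$ and on the number of vertices. If there are no vertices, then $H_1$ is concentrated in degree one, and we take the empty family.

For $k=1$, we take all pairs of vertices, and only (iii) needs proof. Write $\R[\Delta_W]=S/I$ with $S=\R[x_v\mid v\in W]$, so that $\dim I_2$ is the number of nonedges in $W$. If $c\le|W|$, then $\theta$ is a regular sequence on $S$, and $H_1(\theta;S/I)$ embeds in $I/(\theta)I$. If $c>|W|$, then after a change of basis $\theta$ consists of the variables and of zeros, and $H_1(\theta;S/I)_2=\mathrm{Tor}^S_1(S/I,\R)_2=I_2$. In both cases, (iii) holds.

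For $k\ge2$, apply Lemma \ref{mindeg} to the $(k-1)$-dimensional faces of $\Delta$. Let $v$ be the resulting vertex, and set
\[ \cJ_k(\Delta)=\cJ_k(\Delta\setminus v)\ \sqcup\ \{U\cup\{v\}\mid U\in\cJ_{k-1}(\lk\,v)\}. \]
Then (i) follows from Lemma \ref{mindeg}, and (ii) follows by induction.

If $v\notin W$, then (iii) is the corresponding statement for $\Delta\setminus v$. If $c=0$, it is trivial. In the remaining case, put $\Lambda=(\lk\,v)_W$ and consider the exact sequence
\[ 0\to\R[\Lambda][x_v](-1)\xrightarrow{\ x_v\ }\R[\Delta_W]\to\R[(\Delta\setminus v)_W]\to0. \]
After a change of basis, we may assume that $a_v=(0,\dots,0,1)$. Then $\theta_c$ is a nonzerodivisor on $\R[\Lambda][x_v]$, with quotient $\R[\Lambda]$. The forms $\theta'=(\theta_1,\dots,\theta_{c-1})$ are general on $\Lambda$, because their coefficient vectors are the images of the $a_w$ in $\R^c/\R a_v$. The long exact sequence of Koszul homology now gives
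\[ \dim H_1(\theta;\R[\Delta_W])_{k+1}\le\dim H_1(\theta;\R[(\Delta\setminus v)_W])_{k+1}+\dim H_1(\theta';\R[\Lambda])_k. \]
Since $U\cup\{v\}$ is a face of $\Delta$ exactly when $U$ is a face of $\lk\,v$, property (iii) follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{KK}}
First, we express the numbers $N_j=N_j(P)$ in terms of faces. They are determined by the identity
\[ g(P,t)=\sum_jN_j\,t^j(1-t)^{d+1-j}. \]
We compare this with \eqref{gdef} modulo $t^{k+2}$. A face with $c_F\le2k$ is a simplex, and it contributes $t^{c_F}(1-t)^{d+1-c_F}$. A face with $c_F=2k+1$ contributes $g_k(F)\,t^{k+1}$. The larger faces contribute nothing, as $c_F-\deg g(F,t)>c_F/2\ge k+1$. Hence
\begin{equation}\label{Nfaces}
N_k=f_{k-1},\qquad N_{k+1}=f_k+\sum_{\dim F=2k}g_k(F).
\end{equation}

Let $\Delta$ be the simplicial complex formed by the faces of $P$ of dimension less than $2k$, and let $\cJ=\cJ_k(\Delta)$. Let $F$ be a face of dimension $2k$, with vertex set $W$. Then $F$ is a simplicial polytope and $\Delta_W=\partial F$.

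Choose $2k+1$ generic linear forms $\theta$ on $\partial F$. The face ring $\R[\partial F]$ is Cohen--Macaulay, so the first $2k$ forms are a regular sequence, and the quotient $Q$ by them has Hilbert function $h_j(F)$. Therefore
\[ \dim H_1(\theta;\R[\partial F])_{k+1}=\dim\ker(\theta_{2k+1}:Q_k\to Q_{k+1})\ge h_k(F)-h_{k+1}(F). \]
By the Dehn--Sommerville relations, the right-hand side is $g_k(F)$. By Proposition \ref{family}(iii), $\cJ$ thus contains at least $g_k(F)$ nonfaces of $\Delta$ lying in $F$.

Two distinct $2k$-dimensional faces meet in a simplex of $\Delta$, so no nonface lies in both of them. Combining this with \eqref{Nfaces} and parts (i) and (ii) of Proposition \ref{family}, we obtain
\[ N_{k+1}=f_k+\sum_{\dim F=2k}g_k(F)\le|\cJ|\le f_{k-1}^{(k)}=N_k^{(k)}. \]
Finally, $g_{k+1}\le N_{k+1}$, since all $g_i$ are nonnegative by Theorem \ref{facts}(iv). The second inequality of the theorem now follows from \eqref{lovasz}. \qed

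\end{document}
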